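\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Minimal, non-uniquely ergodic skew products]{A criterion for minimal, non-uniquely ergodic skew products over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Veech \cite{V1} proved that the $\Z_2$ skew product of an irrational rotation over one interval can be minimal without being uniquely ergodic, and that this never happens over a badly approximable rotation. In \cite{V2} he asked whether the second statement survives when more intervals are allowed. Chaika \cite{Ch} showed that it does not, with an example over two intervals. (Examples with four steps also occur in earlier work of Merrill \cite{Me}; see the account in \cite{FH}.) In this paper we determine all such $\Z_2$ skew products, for every irrational rotation and any number of intervals, and we compute the Hausdorff dimension of the set that they form. We also treat interval exchange transformations (IETs). This answers the first part of \cite[Question 1]{Ch} and a question of Masur \cite[Question 2]{Ch}.

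For a map $T$ of $[0,1)$ and a function $f$ with values in an abelian group, let $T_f(x,g)=(Tx,g+f(x))$. Call $f$ a \emph{coboundary} if $f=\varphi\circ T-\varphi$ almost everywhere for a measurable $\varphi$ with values in the same group. Let $\lambda$ be Lebesgue measure and put $d(h)=\inf_c\lambda\{h\neq c\}$.

Let $R$ be the rotation by an irrational $\alpha\in(0,1)$ with partial quotients $a_n$ and convergents $p_n/q_n$. Any nonconstant step function from the circle to $\Z_2$ has the form
\begin{equation}\label{f}
f(x)=\sum_{j=1}^{2m}\lfloor x-\beta_j\rfloor \bmod 2,
\end{equation}
where the $\beta_j\in\R$ are distinct mod 1. If they all lie in $[0,1)$, this is the characteristic function of $m$ intervals. A \emph{matching of order $N$} is a splitting of the $\beta_j$ into $m$ ordered pairs $(u_i,v_i)$, together with integers $k_i\geq0$ and $l_i$, such that $\sum k_i\leq N$ and both $\sum k_i$ and $\sum l_i$ are even. Its \emph{error} and its \emph{transfer function} are
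\[
\sum_{i=1}^m|v_i-u_i-k_i\alpha-l_i|
\qquad\text{and}\qquad
g(x)=\sum_{i=1}^m\sum_{t=1}^{k_i}\lfloor x-u_i-t\alpha\rfloor\bmod 2 .
\]
Let $W(N)$ be the least error of a matching of order $N$. Let $N_n=\lfloor q_n/8\rfloor$ and let $g_n$ be the transfer function of any matching of order $N_n$ with least error.

\begin{thm}\label{main}
Let $f$ be as in \eqref{f}. Then $R_f$ is minimal if and only if $W(N)>0$ for all $N$. Moreover:
\begin{enumerate}
\item If $\alpha$ is badly approximable, $R_f$ fails to be uniquely ergodic if and only if
\[\sum_{N}W(N)<\infty.\]
\item For an arbitrary irrational $\alpha$, $R_f$ fails to be uniquely ergodic if and only if
\[\sum_n q_nW(N_n)<\infty\quad\text{and}\quad\sum_n d(g_{n+1}-g_n)<\infty.\]
\end{enumerate}
\end{thm}

The first criterion extends to other bases and groups. Let $D_f(s)$ be the infimum of $\lambda\{\varphi\circ T-\varphi\neq f\}$ over step functions $\varphi$ with at most $s$ pieces.

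\begin{thm}\label{LR}
Let $T$ be a linearly recurrent IET and let $f$ be a step function with values in a countable abelian group $G$. Then $f$ is a coboundary if and only if $\sum_{s=1}^\infty D_f(s)<\infty$. If $G=\Z_p$ with $p$ prime, then $T_f$ is minimal and not uniquely ergodic if and only if this series converges and has no zero term.
\end{thm}

Examples over two intervals exist without any Diophantine hypothesis.

\begin{thm}\label{exist}
Let $T$ be a minimal, uniquely ergodic IET. For almost every $(y,y')\in[0,1)^2$ there are uncountably many $\tau>0$ for which
$f=\chi_{[y,y+\tau)}-\chi_{[y'-\tau,y')}$
is a $\Z$-valued coboundary and, for every $N\geq2$, the $\Z_N$ skew product of $T$ by $f$ is minimal with exactly $N$ ergodic measures.
\end{thm}

Let $\cE_m(T)\subset\R^{2m}$ be the set of $0<x_1<\dots<x_{2m}<1$ for which the $\Z_2$ skew product of $T$ over the intervals $[x_{2i-1},x_{2i})$ is minimal and not uniquely ergodic. Define
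\[
\delta(\alpha)=\liminf_{n\to\infty}\frac1{\log q_n}\sum_{k=1}^n\log^+\frac{a_k}{\log q_n}\in[0,1].
\]

\begin{thm}\label{dim}
If $T$ is a linearly recurrent IET and $m\geq2$, then $\dim_H\cE_m(T)=m$. For every irrational $\alpha$ and every $m\geq2$,
\[\dim_H\cE_m(R)=m(1+\delta(\alpha)).\]
The last formula also holds for $m=1$ unless $\alpha$ is badly approximable.
\end{thm}

\begin{cor}\label{masur}
For every irrational $\alpha$, the set of $z$ for which the $\Z_2$ skew product of $R$ by $\chi_{[0,z)}$ is minimal and not uniquely ergodic has Hausdorff dimension $\delta(\alpha)$.
\end{cor}

Corollary \ref{masur} is the answer to Masur's question.

Remarks on Theorems \ref{main} and \ref{LR}: For one interval an exact criterion is known, by Guenais and Parreau \cite{GP} and by Cheung and Eskin \cite{CE}. The closest earlier result for general step functions is \cite[Th\'eor\`eme 2]{GP}. It gives a sufficient condition for a circle-valued step function to be a coboundary, and proves necessity when no proper nonempty subset of the jumps has sum zero. For $\Z_2$ that hypothesis allows only two discontinuities, so it excludes the example of \cite{Ch}. We make no assumption on the jumps. Over linearly recurrent IETs, Ferenczi and Hubert \cite{FH} give conditions under which minimality implies unique ergodicity when there are one or two marked points. The second series in Theorem \ref{main} cannot be omitted (Remark \ref{needed}). For nonabelian groups see Remark \ref{nonab}.

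Remarks on Theorems \ref{exist} and \ref{dim}: The alternating moves in the proof of Theorem \ref{exist} adapt the construction of \cite{Ch}. What we add is that two of the four endpoints can be held at a typical position, over any uniquely ergodic base. Baron and Shuvaeva \cite{BS} show that almost every slit in a uniquely ergodic translation surface gives a uniquely ergodic cyclic cover. Squillace \cite{Sq} showed that the dimensions of the sets of lengths introduced in \cite{V1} take every value in $[0,1]$ as $\alpha$ varies. Our formula gives, for instance, $\delta(\alpha)=0$ for badly approximable $\alpha$ and $\delta(\alpha)=1-1/\gamma$ when $a_n=\lceil n^\gamma\rceil$ with $\gamma>1$.

The main step is to show that every measurable solution of the coboundary equation is a limit of step functions with summable errors. Thus approximation by nonminimal systems, as in \cite{V1} and \cite{Ch}, is the only source of examples. We prove this by rounding a martingale. Martingales are used in a related way by Bressaud, Durand and Maass \cite{BDM} to study eigenvalues of linearly recurrent systems.

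\section{Set up}\label{setup}

Let $X=[0,1)$. IETs and step functions are right continuous, and the \emph{pieces} of a step function are its maximal intervals of constancy. Given an IET $T$, let $\Gamma\subset[0,1]$ consist of the endpoints of the exchanged intervals and of their images. A group $G$ may act on a set $F$. For $f:X\to G$ and $\varphi:X\to F$, the \emph{defect} of $\varphi$ is
\[D(\varphi)=\lambda\{x:\varphi(Tx)\neq f(x)\cdot\varphi(x)\}.\]
When $G$ is abelian and $F$ is not specified, $F=G$ with the action by translation. If $G$ is finite, the infimum defining $D_f(s)$ is attained, because $D(\varphi)$ is continuous in the endpoints of the pieces.

\begin{defn}
Positive integers $M_1<M_2<\cdots$ with $M_{n+2}\geq2M_n$ are \emph{good scales} for $T$ if there is $K\geq1$ such that every orbit segment $x,Tx,\dots,T^{M_n-1}x$ is $\frac1{KM_n}$ separated and meets every interval of length $\frac K{M_n}$ in $X$.
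\end{defn}

For a rotation we take $M_n=q_n$ and $K=2$. In a linearly recurrent IET, orbit segments of every length $M$ are $c_1/M$ dense and $c_2/M$ separated (see \cite[Section 1]{CR}). This is the only property of such IETs that we use, and for them we take $M_n=2^n$. An IET with good scales is minimal. It is also uniquely ergodic, since each invariant probability measure lies between $\lambda/K$ and $K\lambda$.

\begin{lem}\label{cheeger}
If a measurable function $h$ equals $c$ on an interval of length $K/M_n$, then $\lambda\{h\neq c\}\leq M_n\lambda\{h\circ T\neq h\}$.
\end{lem}
\begin{proof}
Every orbit enters the interval in fewer than $M_n$ steps. If $h(x)\neq c$, the orbit of $x$ visits $\{h\circ T\neq h\}$ before then.
\end{proof}

The next two lemmas are standard. In both, $T$ is a minimal, uniquely ergodic IET.

\begin{lem}\label{dict}
Let $G$ be a finite abelian group and $f:X\to G$ a step function. Then $T_f$ is not uniquely ergodic if and only if $\pi\circ f$ is a coboundary for some surjective homomorphism $\pi:G\to\Z_p$, $p$ prime. It is not minimal if and only if some such $\pi\circ f$ is the coboundary of a step function. If $f$ is a coboundary, $T_f$ has exactly $|G|$ ergodic measures.
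\end{lem}
\begin{proof}
An invariant probability measure for $T_f$ projects to $\lambda$, so it is absolutely continuous. Hence unique ergodicity is equivalent to ergodicity of the product measure. If $f=\varphi\circ T-\varphi$, the ergodic components are the $|G|$ translates of the graph of $\varphi$.

The domain of an IET splits into finitely many invariant sets, each a finite union of half-open intervals, on which it is periodic or minimal (see \cite{Bo} or \cite[Section 14.5]{KH}). Since $T_f$ is an IET without periodic points, if it is not minimal then it has a nontrivial invariant set of this form.

Let $A$ be a nontrivial invariant set, either measurable or of this form. Its fibers satisfy $A_{Tx}=A_x+f(x)$. By ergodicity or minimality, $A_x=A'+\psi(x)$ for a fixed nonempty proper subset $A'\subset G$, with $\psi$ determined modulo the stabilizer $H\neq G$ of $A'$. Choose $\pi$ vanishing on $H$. Then $\pi\circ f$ is the coboundary of $\pi\circ\psi$, which is a step function in the second case. Conversely, if $\pi\circ f=\varphi\circ T-\varphi$, then $\{(x,g):\pi(g)=\varphi(x)\}$ is invariant.
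\end{proof}

\begin{lem}\label{isolated}
Suppose that a step function $f:X\to\Z_N$ jumps by $\pm1$ at $y$, and that the full orbit of $y$ contains no point of $\Gamma$ and no other discontinuity of $f$. Then $T_f$ is minimal.
\end{lem}
\begin{proof}
Otherwise $\pi\circ f=\varphi\circ T-\varphi$ with $\varphi$ a step function. At each point $x$ of the orbit, the jump of $\pi\circ f$ is the jump of $\varphi$ at $Tx$ minus its jump at $x$. Summing over the orbit gives $\pi(1)=0$, a contradiction.
\end{proof}

\section{The dynamics of $T_f$}

Here we prove Theorems \ref{main} and \ref{LR}. Throughout, $T$ has good scales $M_n$.

\subsection{Approximating a measurable solution}

\begin{prop}\label{approx}
Let a group $G$ act on a countable set $F$, let $f:X\to G$ be a step function, and let $\varphi:X\to F$ be measurable with $D(\varphi)=0$. For every $\sigma>0$ there are step functions $\varphi_n:X\to F$, defined for large $n$, such that $\varphi_n$ has at most $\sigma M_n$ pieces and
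\begin{equation}\label{summable}
\sum_n\big(M_nD(\varphi_n)+\lambda\{\varphi_{n+1}\neq\varphi_n\}\big)<\infty .
\end{equation}
\end{prop}

We need some notation and two lemmas. Let $\cP$ be the partition of $X$ into intervals by $\Gamma$ and the discontinuities of $f$, and let $r$ be its number of atoms. Let $\cP_N=\bigvee_{k=0}^{N-1}T^{-k}\cP$. Its atoms are intervals, whose left endpoints are the images of the left endpoints of $\cP$ under $T^{-k}$, $0\leq k<N$. So $\cP_{N+1}$ has at most $r$ more atoms than $\cP_N$, and the mesh of $\cP_N$ tends to 0.

Let $\Phi(x)\in\ell^2(F)$ be the basis vector indexed by $\varphi(x)$. The group acts isometrically on $\ell^2(F)$ and $\Phi\circ T=f\Phi$. Let $\Phi_N=\mathbb E(\Phi\mid\cP_N)$. Its values are probability vectors, and $\Phi_N\to\Phi$ in $L^2$. Put
\[\Delta_N=\|\Phi_{N+1}\|_2^2-\|\Phi_N\|_2^2=\|\Phi_{N+1}-\Phi_N\|_2^2,\qquad\text{so that}\quad\sum_N\Delta_N\leq1 .\]

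\begin{lem}\label{mart}
$\|\Phi_N\circ T-f\Phi_N\|_2^2\leq4\Delta_N$.
\end{lem}
\begin{proof}
We have $\mathbb E(\Phi\circ T\mid T^{-1}\cP_N)=\Phi_N\circ T$ and $\mathbb E(\Phi\circ T\mid\cP_{N+1})=f\Phi_{N+1}$. Since $\cP_{N+1}$ refines $T^{-1}\cP_N$, Pythagoras' theorem gives
$\|f\Phi_{N+1}-\Phi_N\circ T\|_2^2=\Delta_N$. Also $\|f\Phi_{N+1}-f\Phi_N\|_2^2=\Delta_N$.
\end{proof}

Call an atom $A$ of $\cP_N$ \emph{regular} if $TA$ is an atom of $\cP_N$. There are no periodic points, so the atoms fall into disjoint \emph{chains} $A,TA,\dots,T^kA$ in which only the last atom is irregular. Let $U_N(x)$ be the largest coordinate of $\Phi_N(x)$.

\begin{lem}\label{chains}
There are at most $3r$ chains, and $U_N$ is constant on each of them.
\end{lem}
\begin{proof}
The partition $\cP_{N+1}$ refines both $\cP_N$ and $T^{-1}\cP_N$, and has at most $r$ more atoms than either. An irregular atom is either split by $\cP_{N+1}$, or is an atom of $\cP_{N+1}$ properly contained in an atom of $T^{-1}\cP_N$. There are at most $r$ of the first kind and $2r$ of the second. If $A$ is regular, averaging $\Phi\circ T=f\Phi$ over $A$ shows that the value of $\Phi_N$ on $TA$ is a permutation of its value on $A$.
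\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
We may assume $\sigma\leq\frac1{2K}$. Choose an integer $j_n$ in $[\frac{\sigma M_n}{2r},\frac{\sigma M_n}r]$ at which $\Delta$ is smallest. An integer lies in at most three of these ranges, so
\begin{equation}\label{select}
\sum_nM_n\Delta_{j_n}<\infty .
\end{equation}
Fix a large $n$ and write $N=j_n$ and $M=M_n$. Note that $\cP_N$ has at most $\sigma M$ atoms.

Let $\gamma=1/(18r+6)$. By Lemma \ref{chains} some interval $(t,t+\gamma)\subset[\frac23,\frac56]$ contains no value of $U_N$. Let $Z_n=\{U_N\leq t\}$, which is a union of chains. Off $Z_n$, let $\varphi_n(x)$ be the index of the unique coordinate of $\Phi_N(x)$ that exceeds $\frac23$. Let $E_n$ be the set of $x$ such that either exactly one of $x,Tx$ lies in $Z_n$, or neither does and $\varphi_n(Tx)\neq f(x)\cdot\varphi_n(x)$. On $E_n$ we have $\|\Phi_N(Tx)-f(x)\Phi_N(x)\|\geq\gamma$. Lemma \ref{mart} and \eqref{select} therefore give
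\begin{equation}\label{En}
\sum_nM_n\lambda(E_n)<\infty .
\end{equation}

On $Z_n$ we have $\|\Phi-\Phi_N\|\geq\frac16$, so $\lambda(Z_n)\to0$. For large $n$, some atom outside $Z_n$ then has length at least $\frac1{2\sigma M}\geq\frac KM$. Lemma \ref{cheeger}, applied to $\chi_{Z_n}$, gives
\begin{equation}\label{Zn}
\lambda(Z_n)\leq M_n\lambda(E_n).
\end{equation}

We claim that for large $n$ every atom $A\subset Z_n$ has length at most $\lambda(E_n)$. Take a half-open interval $A'\subset A$ of length $\min(\lambda(A),\frac1{KM})$. By separation the sets $T^iA'$, $0\leq i<M$, are disjoint. Each point of $A'$ leaves $Z_n$ in fewer than $M$ steps, and so visits $E_n$. Hence
\[\lambda(A')\leq\sum_{i=0}^{M-1}\lambda(T^iA'\cap E_n)\leq\lambda(E_n).\]
By \eqref{En}, $\lambda(E_n)<\frac1{KM}$ for large $n$, and the claim follows.

On each chain in $Z_n$, give $\varphi_n$ an arbitrary constant value on the first atom and extend it along the chain by $\varphi_n(Tx)=f(x)\cdot\varphi_n(x)$. Now $\varphi_n$ is constant on the atoms of $\cP_N$. The equation can fail only on $E_n$ and on the irregular atoms in $Z_n$. By the claim, $D(\varphi_n)\leq(3r+1)\lambda(E_n)$, so $\sum M_nD(\varphi_n)<\infty$.

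Finally, at a point outside $Z_n\cup Z_{n+1}$ where $\varphi_n\neq\varphi_{n+1}$, the vectors $\Phi_{j_n}$ and $\Phi_{j_{n+1}}$ differ by at least $\frac13$. So
\[\lambda\{\varphi_n\neq\varphi_{n+1}\}\leq\lambda(Z_n)+\lambda(Z_{n+1})+9\|\Phi_{j_n}-\Phi_{j_{n+1}}\|_2^2 .\]
The squared norm is the sum of $\Delta_i$ over $i$ between $j_n$ and $j_{n+1}$. Because $M_{n+2}\geq2M_n$, each $i$ occurs for boundedly many $n$. With \eqref{En} and \eqref{Zn} this proves \eqref{summable}.
\end{proof}

\begin{rem}\label{nonab}
Conversely, a sequence satisfying \eqref{summable} is eventually constant at almost every point, and its limit has defect 0. Let $G$ be any finite group and let $F$ be the set of its nonempty proper subsets. The functions into $F$ with defect 0 are the fiber maps of the nontrivial invariant sets of $(x,g)\mapsto(Tx,f(x)g)$. So this skew product fails to be uniquely ergodic if and only if there are step functions $\varphi_n:X\to F$, with at most $M_n$ pieces, satisfying \eqref{summable}.
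\end{rem}

\subsection{Two series}
For abelian groups there is no need to search for the right sequence. Call a step function \emph{$n$-simple} if it has at most $M_n/(2K)$ pieces.

\begin{prop}\label{two}
Let $f$ be a step function with values in a countable abelian group.
\begin{enumerate}
\item If $f$ is a coboundary, then $\sum_nM_nD_f(\sigma M_n)<\infty$ for every $\sigma>0$, the sum being over large $n$.
\item Let $\psi_n$, for large $n$, be any $n$-simple functions with $\sum M_nD(\psi_n)<\infty$. Then $f$ is a coboundary if and only if $\sum d(\psi_{n+1}-\psi_n)<\infty$. This series always converges when $M_{n+1}/M_n$ is bounded.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is contained in Proposition \ref{approx}. If $\psi$ and $\psi'$ are $n$-simple, then $\psi-\psi'$ has a piece of length at least $K/M_n$. Lemma \ref{cheeger} gives
\begin{equation}\label{unique}
d(\psi-\psi')\leq M_n\big(D(\psi)+D(\psi')\big).
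\end{equation}
Suppose $f$ is a coboundary and take $\varphi_n$ from Proposition \ref{approx} with $\sigma=\frac1{2K}$. Then
\[d(\psi_{n+1}-\psi_n)\leq d(\psi_{n+1}-\varphi_{n+1})+\lambda\{\varphi_{n+1}\neq\varphi_n\}+d(\varphi_n-\psi_n),\]
which is summable by \eqref{summable} and \eqref{unique}. Conversely, suppose $\sum d(\psi_{n+1}-\psi_n)<\infty$. Adding constants to the $\psi_n$ does not change their defects, and we can choose the constants so that $\sum\lambda\{\psi_{n+1}\neq\psi_n\}<\infty$. Then $\psi_n$ converges almost everywhere to a function with defect 0. For the last assertion, apply \eqref{unique} to the $(n+1)$-simple functions $\psi_n$ and $\psi_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LR}]
Since $D_f$ is nonincreasing, $\sum_sD_f(s)$ converges if and only if $\sum_n2^nD_f(2^n/(2K))$ does. If $f$ is a coboundary, this holds by Proposition \ref{two}(1). If it holds, choose $n$-simple $\psi_n$ with $D(\psi_n)\leq D_f(2^n/(2K))+4^{-n}$ and apply Proposition \ref{two}(2). The statement for $\Z_p$ follows from Lemma \ref{dict}, because $f$ is the coboundary of a step function exactly when some $D_f(s)$ is 0.
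\end{proof}

\subsection{Matchings}\label{graph}
Let $f$ and $\varphi$ be $\Z_2$-valued step functions and let $e=f+\varphi\circ T+\varphi$. We form a finite graph with vertices in $[0,1]$. It has a \emph{vertical} edge from $T^{-1}y$ to $y$ for each discontinuity $y$ of $\varphi$, and a \emph{horizontal} edge joining the ends of each maximal interval on which $e=1$. The horizontal edges have total length $D(\varphi)$. Comparing jumps, we see that a point outside $\Gamma$ has odd degree exactly when it is a discontinuity of $f$. For a rotation with $D(\varphi)<1$ we may draw the graph on the circle instead, and then this rule holds at every point.

\begin{lem}\label{match}
Let $T=R$ and let $f$ be as in \eqref{f}.
\begin{enumerate}
\item The transfer function $g$ of a matching of order $N$ is $1$-periodic and has at most $N+1$ pieces in $X$. Its defect is at most the error of the matching.
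\item If $s$ is an integer with $1\leq s\leq q_n/4$ and $D_f(s)<\frac1{4q_n}$, then $W(s)\leq D_f(s)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take pairs $(u_i,v_i)$ and integers $k_i\geq0$, $l_i$ with no condition on parity, and put $k=\sum k_i$, $l=\sum l_i$. The function $g:\R\to\Z_2$ has at most $k$ jumps per unit interval, and
\begin{align}
g(x+1)&=g(x)+k,\notag\\
f(x)+g(x+\alpha)+g(x)&=l+\sum_i\big(\lfloor x-v_i\rfloor-\lfloor x-u_i-k_i\alpha-l_i\rfloor\big).\label{floor}
\end{align}
The last sum is $1$-periodic and vanishes off a set of measure at most $\sum|v_i-u_i-k_i\alpha-l_i|$ in each period. This proves (1).

For (2), choose $\varphi$ with at most $s$ pieces and defect $D=D_f(s)$. Its graph on the circle has at most $s$ vertical edges. The odd vertices of a finite graph can be joined in pairs by edge-disjoint paths. Orient each path so that its net number $k_i$ of forward vertical steps is nonnegative. This gives pairs and integers with $\sum k_i\leq s$ and $\sum|v_i-u_i-k_i\alpha-l_i|\leq D$.

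It remains to see that $k$ and $l$ are even. Let $h=\varphi+g$ on $\R$. Then $h(x+1)=h(x)+k$, and by \eqref{floor} we have $h(x+\alpha)=h(x)+l$ off a set of measure at most $2D$ per period. So for $j\in\{n-1,n\}$,
\[h(x+q_j\alpha-p_j)=h(x)+q_jl+p_jk\]
off a set of measure at most $2q_jD<\frac12$. On the other hand $h$ has at most $2s$ jumps per period and $|q_j\alpha-p_j|<1/q_n$. So $h(x+q_j\alpha-p_j)=h(x)$ off a set of measure less than $\frac12$. Thus $q_jl+p_jk$ is even for both values of $j$. Since $p_nq_{n-1}-p_{n-1}q_n=\pm1$, both $k$ and $l$ are even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{match}, some $W(N)$ vanishes if and only if some $D_f(s)$ does. With Lemma \ref{dict} this gives the criterion for minimality. By the same lemma, $R_f$ fails to be uniquely ergodic exactly when $f$ is a coboundary.

If $f$ is a coboundary, then $\sum q_nD_f(N_n)<\infty$ by Proposition \ref{two}(1). Lemma \ref{match}(2) then applies for large $n$ and gives $\sum q_nW(N_n)<\infty$. Whenever this series converges, Lemma \ref{match}(1) shows that the $g_n$ satisfy the hypothesis of Proposition \ref{two}(2). This proves (2).

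If $\alpha$ is badly approximable then $q_{n+1}/q_n$ is bounded, so convergence of the first series in (2) implies convergence of the second. Since $W$ is nonincreasing and $q_{n+2}\geq2q_n$, the first series converges if and only if $\sum W(N)$ does. This proves (1).
\end{proof}

From now on write $\theta_k=q_k\alpha-p_k$.

\begin{rem}\label{needed}
Suppose $\alpha$ is not badly approximable. Choose a sparse sequence $n_i$ with $\sum1/a_{n_i+1}<\infty$, let $z=\sum\theta_{n_i}$, and take the pairs $(0,z)$ and $(y,y+z)$. Give both pairs the integers $k=\sum_{n_i<n}q_{n_i}$ and $l=-\sum_{n_i<n}p_{n_i}$. For large $n$ this is a matching of order $N_n$ with error at most $2\sum_{n_i\geq n}|\theta_{n_i}|$, so the first series converges. When $n=n_i$ is increased by 1, the transfer function changes by a translate of $\lfloor q_nx\rfloor-\lfloor q_nx-q_ny\rfloor$ mod 2, up to a set of measure $2q_n|\theta_n|$. (Replace $\alpha$ by $p_n/q_n$ in the $q_n$ new terms.) The value of $d$ on this function is the distance from $q_ny$ to $\Z$, which for almost every $y$ does not tend to 0 along $n_i$. By Proposition \ref{two}(2), $R_f$ is uniquely ergodic for such $y$.
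\end{rem}

\section{A $\Z$ skew product over an IET}

We now prove Theorem \ref{exist}. Let $T$ be a minimal, uniquely ergodic IET; good scales are not assumed. Write $H_x=\chi_{[x,1)}$. We use the following fact. For an interval $I$ and $k\in\Z$,
\begin{equation}\label{move}
\chi_I-\chi_{T^kI}=\psi\circ T-\psi\quad\text{for some $\psi:X\to\Z$ with }\lambda\{\psi\neq0\}\leq|k|\lambda(I).
\end{equation}
For $k>0$ take $\psi=\sum_{i=1}^k\chi_{T^iI}$; the case $k<0$ is symmetric.

A \emph{link} for $(y,y')$ is a pair $(k,t)$, with $k\in\Z$ and $t>0$, such that $T^k$ is a translation on $[y,y+t]$ and $T^k(y+t)=y'$.

\begin{lem}\label{links}
Almost every $(y,y')$ has links with $t$ and $|k|t$ both arbitrarily small.
\end{lem}
\begin{proof}
Let $\omega(y,y')=\lim_{\rho\to0}\inf|k|t$, the infimum being over links with $t<\rho$. If the orbits of $y$ and $y'$ avoid $\Gamma$, then replacing $y$ by $Ty$, or $y'$ by $Ty'$, only changes $k$ by 1 in the links with small $t$. So $\omega$ is invariant under $T\times\mathrm{id}$ and $\mathrm{id}\times T$. By ergodicity it is almost everywhere constant.

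Inducing on $[0,\rho)$ splits $X$ into at most $C$ towers of intervals on which $T$ acts by translations, where $C$ depends only on $T$. Cut each tower into $p$ subtowers of equal width. Suppose $y$ and $y'$ lie in the same subtower, with $y'$ further to the right in its level than $y$ is in its own. Then they have a link with $t<\rho$ and $|k|t\leq1/p$. By Cauchy--Schwarz such pairs have measure at least $1/(2Cp)$. Taking the limit superior of these sets along $\rho=1/n$ shows that $\omega\leq1/p$ on a set of positive measure. As $p$ is arbitrary, $\omega=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $(y,y')$ be as in Lemma \ref{links}, with $y$ and $y'$ on distinct orbits that avoid $\Gamma$. We move two points $w=T^iy$ and $w'=T^jy'$, starting from $i=j=0$, and follow the function $H_y+H_{y'}-H_w-H_{w'}$, which starts at 0.

At step $n$ choose a link $(k,t_n)$ such that $T^i$ is a translation on $[y,y+t_n]$, $T^j$ is a translation on $[y'-t_n,y']$, and $|j+k-i|t_n<2^{-n}$. There are such links with $t_n$ arbitrarily small. Replace $w$ and $w'$ by
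\[w'-t_n=T^{j+k}y\qquad\text{and}\qquad w+t_n=T^{i-k}y'\]
respectively. The new points again lie on the orbits of $y$ and $y'$. The function changes by $\chi_I-\chi_{T^{j+k-i}I}$, where $I=[w,w+t_n)$. By \eqref{move} this is the coboundary of a function $\psi_n$ supported on a set of measure less than $2^{-n}$.

After $n$ steps the two points are $y+\tau_n$ and $y'-\tau_n$ in some order, where $\tau_n=t_1-t_2+\dots\pm t_n$. Choose the $t_n$ rapidly decreasing, so that $\tau_n\to\tau>0$. The sum $\sum\psi_n$ has finitely many nonzero terms at almost every point, and its coboundary is
\[H_y+H_{y'}-H_{y+\tau}-H_{y'-\tau}=\chi_{[y,y+\tau)}-\chi_{[y'-\tau,y')}.\]
At each step we can allow two values of $t_n$ and keep the sum of the later ones below a third of their difference. This gives uncountably many $\tau$. For all but countably many of them, neither $y+\tau$ nor $y'-\tau$ is on the orbit of $y$. Lemmas \ref{dict} and \ref{isolated} complete the proof.
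\end{proof}

\begin{cor}\label{lower}
If $T$ is a minimal, uniquely ergodic IET and $m\geq2$, then $\dim_H\cE_m(T)\geq m$.
\end{cor}
\begin{proof}
Work mod 2. The function $v(x)=H_{Tx}\circ T+H_x$ depends only on which exchanged interval contains $x$, and it is constant on each exchanged interval. It differs from $H_x+H_{Tx}$ by a coboundary. Take an orbit avoiding $\Gamma$. The partial sums of $v$ along it lie in a finite group, so $v$ sums to 0 along some segment, of length $k\geq1$ say. Hence $H_x+H_{T^kx}$ is a coboundary for all $x$ in some interval $I$.

For almost every $(y,y',y_3,\dots,y_m)\in X^2\times I^{m-2}$ these $m$ points lie on distinct orbits avoiding $\Gamma$, and Theorem \ref{exist} applies to $(y,y')$. Add $\sum_{i\geq3}(H_{y_i}+H_{T^ky_i})$ to the function it provides. After excluding countably many $\tau$, we get a coboundary with $2m$ distinct discontinuities, and Lemma \ref{isolated} applies at $y$. So finitely many coordinate projections of $\cE_m(T)$ to $\R^m$ cover a set of positive measure.
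\end{proof}

\section{Hausdorff dimension}

This section contains the proofs of Theorem \ref{dim} and Corollary \ref{masur}. For $x=(x_1,\dots,x_{2m})$ with $0<x_1<\dots<x_{2m}<1$, let $f_x=\sum H_{x_j}$ mod 2.

\subsection{The upper bound}
Let $T$ have good scales $M_n$. Put $A_k=M_{k+1}/M_k$, $L_n=\log M_n$ and
\[\delta=\liminf_{n\to\infty}\frac1{L_n}\sum_{k<n}\log^+\frac{A_k}{L_n}.\]
For a linearly recurrent IET, $\delta=0$. For a rotation, $\delta=\delta(\alpha)$, because $a_{k+1}\leq A_k\leq2a_{k+1}$ and at most $L_n/\log L_n$ of the $A_k$ with $k<n$ exceed $L_n$.

\begin{prop}\label{upper}
The set of $x$ for which $f_x$ is a coboundary has Hausdorff dimension at most $m(1+\delta)$.
\end{prop}

\begin{lem}\label{cover}
There is a constant $C$, depending only on $T$, $K$ and $m$, with the following property. Let $M$ be a good scale, let $Q\subset\R^{2m}$ be a cube of side $1/M$, and let $0<r\leq\rho\leq1/M$. Then $\{x\in Q:D_{f_x}(M)\leq\rho\}$ is covered by at most $C(Mr)^{-m}(\rho/r)^m$ cubes of side $r$.
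\end{lem}
\begin{proof}
Let $x$ be in this set. We claim that for each $j$ there is $k$ with $|k|<M$ such that $T^kx_j$ is within $\rho$ of $\Gamma$ or of some $x_i$ with $i\neq j$. We may assume $x_j\notin\Gamma$. Take $\varphi$ with at most $M$ pieces and $D(\varphi)\leq\rho$. In the graph of Section \ref{graph}, a simple path joins $x_j$ to another odd vertex, which is in $\Gamma$ or is another $x_i$. Follow this path, and apply $T^{\pm1}$ to $x_j$ at each of its fewer than $M$ vertical steps. As long as the resulting point $T^kx_j$ stays more than $\rho$ from $\Gamma$, both $T$ and $T^{-1}$ are translations on its $\rho$-neighborhood. Its distance to the current vertex is therefore at most the horizontal length traversed, which is at most $\rho$. The claim follows.

Let $Q_j$ be the $j$th side of $Q$. The discontinuities of the maps $T^k$, $|k|<M$, lie on boundedly many orbit segments of length $M$. By separation they cut $Q_j$ into boundedly many intervals. On each of these all the $T^k$ are translations. By separation again, only boundedly many $k$ bring such an interval within $1/M$ of $\Gamma$ or of a side of $Q$. So for each $j$ we have a relation
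\[|x_j-c|\leq\rho\qquad\text{or}\qquad|x_j-x_i-c|\leq\rho\quad(i\neq j),\]
where $c$ belongs to a set of bounded size determined by $Q$.

Fix one of the boundedly many systems of relations, and join $j$ to $i$ for each relation of the second type. Let $p$ be the number of connected components having no relation of the first type. Each of these has at least two elements, so $p\leq m$. One coordinate from each of them determines all the coordinates to within $2m\rho$. The solutions in $Q$ are thus covered by $O\big((Mr)^{-p}(\rho/r)^{2m-p}\big)$ cubes of side $r$. Since $\rho/r\leq(Mr)^{-1}$, this is largest when $p=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Fix $\eta>0$. Choose $\Lambda\geq2$ so that $C2^m(3+\log_2y)\leq y^\eta$ for all $y\geq\Lambda$. Put $\varepsilon_k(x)=M_kD_{f_x}(M_k/\Lambda)$. By Proposition \ref{two}(1) it is enough to bound, for each large $n_0$, the dimension of
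\[S=\Big\{x:\sum_{k\geq n_0}\varepsilon_k(x)\leq1\Big\}.\]
Let $n_{i+1}$ be the least $n$ with $M_n\geq\Lambda M_{n_i}$, and let $\Lambda_i=M_{n_{i+1}}/M_{n_i}$. For $x\in S$ and $k=n_{i+1}-1$, let $h_i(x)$ be the least integer with $2^{h_i}\geq1+\varepsilon_kA_k$. It has at most $3+\log_2\Lambda_i$ possible values. As $M_k/\Lambda<M_{n_i}\leq M_k$,
\[D_{f_x}(M_{n_i})\leq\frac{\varepsilon_k}{M_k}\leq\min\Big(\frac1{M_{n_i}},\frac{2^{h_i}}{M_{n_{i+1}}}\Big).\]
By Lemma \ref{cover}, the points of $S$ that lie in a cube of side $1/M_{n_i}$ and have a given value of $h_i$ are covered by at most $C\Lambda_i^m2^{mh_i}$ cubes of side $1/M_{n_{i+1}}$.

Now let $n_i\leq n<n_{i+1}$ and $t=\eta L_n$. Since $1+\varepsilon A\leq e^{\varepsilon t}(1+A/t)$, every $x\in S$ satisfies
\[\prod_{j<i}2^{h_j(x)}\leq2^ie^t\,\Pi_n,\qquad\text{where }\Pi_n=\prod_{k<n}(1+A_k/t).\]
Iterate the covering and sum over the possible $(h_0,\dots,h_{i-1})$. We find that $S$ is covered by at most
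\[
M_{n_0}^{2m}\,e^{mt}\,\Pi_n^m\prod_{j<i}C2^m(3+\log_2\Lambda_j)\Lambda_j^m
\leq M_{n_0}^{2m}\,M_n^{m+(m+1)\eta}\,\Pi_n^m
\]
cubes of side $1/M_{n_i}<\Lambda/M_n$.

Since $n=O(L_n)$, the terms with $A_k<\sqrt{L_n}$ contribute $O(\sqrt{L_n}/\eta)$ to $\log\Pi_n$. There are at most $2L_n/\log L_n$ other terms, and each contributes at most $\log^+(A_k/L_n)+\log(1+1/\eta)$. Hence $\liminf L_n^{-1}\log\Pi_n\leq\delta$. This gives $\dim_HS\leq m(1+\delta)+(m+1)\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The lower bound for rotations}
Let $B(\alpha)$ be the set of $z\in(0,1)$ for which $\chi_{[0,z)}$ mod 2 is a coboundary for $R$. The elements of $B(\alpha)$ used below are those found by Veech \cite{V1}.

\begin{lem}\label{frostman}
If $\alpha$ is not badly approximable, $B(\alpha)$ is uncountable. If $0<s<\delta(\alpha)$ and $\rho>0$, there is a probability measure $\nu$ on $B(\alpha)\cap(0,\rho)$ with $\nu(I)=O(\lambda(I)^s)$ for all intervals $I$.
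\end{lem}
\begin{proof}
Consider sums $z=2\sum_{k\geq k_0}b_k\theta_{k-1}$ with integer digits $0\leq b_k\leq a_k/16$ and $\sum b_k/a_k<\infty$. Moving an endpoint by $2\theta_{k-1}$ changes a characteristic function, mod 2, by $\chi_I-\chi_{R^{q_{k-1}}I}$ for an arc $I$ of length $|\theta_{k-1}|$. By \eqref{move} this is the coboundary of a function supported on a set of measure at most $q_{k-1}|\theta_{k-1}|\leq1/a_k$. Summing, we get $|z|\in B(\alpha)$ whenever $0<|z|<1$.

Since $a_j|\theta_{j-1}|\leq|\theta_{j-2}|$ and $|\theta_{j+2}|\leq|\theta_j|/2$, the terms of $z$ with index $j>k$ have total size at most $|\theta_{k-1}|/2$. So all the sums are small when $k_0$ is large, and two sums that differ in a digit of index at most $k$ are at least $|\theta_{k-1}|$ apart. If the $a_k$ are unbounded, taking $b_k\in\{0,1\}$ along a sparse subsequence gives uncountably many $z$.

For the second statement, let $L_n=\log q_n$ and $\varepsilon_k=1/(L_{k-1}\log^2L_{k-1})$. This sequence is summable, and it is below $\frac1{16}$ for $k\geq k_0$ if $k_0$ is large. Choose the $b_k$ independently and uniformly among the $B_k=\lfloor\varepsilon_ka_k\rfloor+1$ integers in $[0,\varepsilon_ka_k]$. At most $L_n/\log L_n$ of $a_1,\dots,a_n$ exceed $L_n$, so
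\[
\sum_{k=k_0}^n\log B_k\geq\sum_{k=1}^n\log^+\frac{a_k}{L_n}-\frac{2L_n\log\log L_n}{\log L_n}-O(1)\geq(\delta(\alpha)-o(1))L_n .
\]
Let $I$ have length $r$, where $|\theta_{k-1}|\leq r<|\theta_{k-2}|$. The event $z\in I$ determines the digits before $b_k$ and allows at most $2r/|\theta_{k-1}|$ values of $b_k$. Also $|\theta_{k-1}|B_k\geq\varepsilon_k/(4q_{k-1})$. So its probability is at most
\[
\frac{\min(1,8rq_{k-1}/\varepsilon_k)}{B_{k_0}\cdots B_{k-1}}\leq(8r)^s\,q_{k-1}^{\,s-\delta(\alpha)+o(1)}=O(r^s).
\]
Let $\nu$ be the distribution of $|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
The upper bounds follow from Lemma \ref{dict} and Proposition \ref{upper}. Corollary \ref{lower} gives the matching lower bound for $m\geq2$ when $T$ is linearly recurrent, and for rotations with $\delta(\alpha)=0$.

Suppose $0<s<\delta(\alpha)$ and $m\geq1$. Choose $y_1,\dots,y_m$ uniformly in short, separated subintervals of $(0,1)$, and choose small $z_1,\dots,z_m$ according to $\nu$, all independently. The intervals $[y_i,y_i+z_i)$ define a coboundary. Since $\nu$ has no atoms, Lemma \ref{isolated} almost surely applies at $y_1$. We obtain a probability measure on $\cE_m(R)$ that gives mass $O(r^{m+ms})$ to balls of radius $r$. The mass distribution principle gives $\dim_H\cE_m(R)\geq m(1+s)$.

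Finally, let $m=1$ and $\delta(\alpha)=0$, with $\alpha$ not badly approximable. Choose $z\in B(\alpha)$ outside $\Z+\Z\alpha$. Then $(y,y+z)\in\cE_1(R)$ for almost every $y\in(0,1-z)$, so the dimension is at least 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{masur}]
Let $Y$ be the set in question. If $\alpha$ is badly approximable, $Y$ is empty by \cite{V1} and $\delta(\alpha)=0$. In general, translating the interval gives a conjugate skew product, so $\cE_1(R)=\{(y,y+z):z\in Y,\ 0<y<1-z\}$. Taking the product of a nonempty set with an interval adds 1 to its Hausdorff dimension, and Theorem \ref{dim} applies.
\end{proof}

\section{Concluding remarks}

Lemma \ref{dict} and Proposition \ref{two} decide unique ergodicity for every step function into a finite abelian group, over every IET with good scales. For nonabelian groups the condition in Remark \ref{nonab} is necessary and sufficient, but it asks for the existence of a sequence, and we have not reduced it to a fixed series. Our rounding argument also uses that the group is discrete, so it does not remove the hypothesis on the jumps in \cite[Th\'eor\`eme 2]{GP} for general circle-valued functions.

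\begin{ques}
Is there an analogue of Theorem \ref{main} for step functions with values in the circle?
\end{ques}

\begin{ques}
Corollary \ref{lower} holds for every minimal, uniquely ergodic IET. What is $\dim_H\cE_m(T)$ when $T$ has no good scales?
\end{ques}

\end{document}
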